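# Simple modules and their annihilators over Leavitt path algebras and ample groupoid algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ara and Rangaswamy determined the finite graphs for which all simple modules over the Leavitt path algebra are Chen modules, are determined by their annihilators, or are finitely presented. We solve the first two problems for arbitrary graphs, and their analogues for arbitrary ample groupoids, over any field. We solve the third for σ-compact ample groupoids with virtually abelian isotropy. For each primitive ideal of the Leavitt path algebra of a countable graph, we determine the number of simple modules with that annihilator and all their endomorphism rings. As a consequence, Exel's Effros–Hahn conjecture fails over every countable field.

## 1. Introduction

Throughout, $K$ is a field, algebras have local units, and modules are unitary left modules. A module is *finitely presented* if it is the cokernel of a map between finite direct sums of modules $Ae$ with $e$ idempotent. We write $\widehat A$ for the set of isomorphism classes of simple $A$-modules. "Countable" includes finite. Graph conventions are those of [AR].

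Ara and Rangaswamy [AR, Theorem 1.1] proved that, for a **finite** graph $E$ and $L=L_K(E)$, the following are equivalent.

1. Every simple $L$-module is finitely presented.
2. Every Chen module is finitely presented.
3. Every vertex is the base of at most one cycle.
4. The annihilator map $\widehat L\to\operatorname{Prim}L$ is bijective.
5. Every simple $L$-module is a Chen module.

### Previous results

Rangaswamy [Ra] characterized (1) for arbitrary graphs.

Leavitt path algebras are algebras of ample groupoids. For such algebras, Steinberg [S1] classified the simple modules induced from isotropy groups; see [V1] for the relation with Chen modules. Clark, Steinberg and van Wyk [CSW] proved that the algebra of a second countable ample groupoid is GCR if and only if the orbit space is $T_0$ and the isotropy group algebras are GCR. Here GCR means that every primitive quotient has nonzero socle. Their theorem gives a *sufficient* condition for (4), and hence for (5), for countable graphs. It is the analogue of Ephrem's condition for graph $C^*$-algebras [Ep].

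Simple modules beyond Chen's have been studied in [AB, AN, An]. Most recently, Pacheco and Rangaswamy [PR] constructed non-Chen simple modules for arbitrary graphs from indicator functions of strongly connected sets of paths. That construction requires cycles.

### Results

Call two paths *incomparable* if neither is an initial segment of the other. A *diamond chain* consists of vertices $u_0,u_1,\dots$, not necessarily distinct, together with two incomparable paths $\alpha_n,\beta_n$ from $u_{n-1}$ to $u_n$ for each $n\ge1$.

**Theorem A.** *For an arbitrary graph $E$, conditions (4) and (5) are equivalent to each other and to each of the following:*

- (3′) *$E$ has no diamond chain;*
- (6) *every primitive quotient of $L_K(E)$ has nonzero socle.*

The next theorem describes the failure of (4) and (5) at each primitive ideal.

**Theorem B.** *Let $E$ be an arbitrary graph, $P$ a primitive ideal of $L=L_K(E)$, and $\Sigma_P\subseteq\widehat L$ the set of simple modules with annihilator $P$. If $L/P$ has nonzero socle, then $\Sigma_P$ consists of one Chen module. Otherwise the following hold.*

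- (a) *$\Sigma_P$ contains at least $|K|^{\aleph_0}$ non-Chen modules, and exactly that many if $E$ is countable.*
- (b) *Suppose no vertex of $E^0\setminus P$ can be reached from all vertices of $E^0\setminus P$. Then the algebras $\operatorname{End}_L(S)$, $S\in\Sigma_P$, are exactly the locally finite-dimensional division $K$-algebras of countable dimension.*
- (c) *Suppose there is such a vertex. Then every division $K$-algebra of countable dimension occurs as $\operatorname{End}_L(S)$ with $S\in\Sigma_P$. No others occur if $E$ is countable.*

Now let $G$ be an ample groupoid, not necessarily Hausdorff, with algebra $KG$ and isotropy groups $\Gamma_x$. Call a simple module *induced* if it is induced from a simple module over some $K\Gamma_x$.

**Theorem C.** *Let $G$ be any ample groupoid.*

- (a) *Every simple $KG$-module is induced if and only if every orbit is discrete in the relative topology.*
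- (b) *If some orbit is not discrete, then some induced simple module and some non-induced simple module have the same annihilator.*
- (c) *The annihilator map of $KG$ is bijective if and only if every orbit is discrete and the annihilator map of every $K\Gamma_x$ is bijective.*

Call a unit $x$ *dynamically isolated* if there are finitely many compact open bisections $B_i$ fixing $x$, and a compact open neighbourhood $U$ of $x$ contained in their domains, such that
$$Y\subseteq U\ \text{ and }\ B_i\cdot Y\subseteq Y\text{ for all }i\quad\Longrightarrow\quad Y\subseteq\{x\}.$$
This is modelled on Conley's isolated invariant sets. Call $G$ *σ-compact* if countably many compact open bisections cover it.

**Theorem D.** *Let $G$ be a σ-compact ample groupoid. All simple $KG$-modules are finitely presented if and only if all induced simple modules are, and in that case all orbits are discrete. If the isotropy groups are virtually abelian, these two equivalent conditions hold exactly when every isotropy group is finitely generated and every unit is dynamically isolated.*

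σ-compactness cannot be dropped (Example 4.2). Theorems C and D extend the full equivalence (1)–(5) to finite higher-rank graphs (Corollary 5.3).

**What is new.** The first assertion of Theorem B follows from [AR]. For countable graphs, the implications (3′)⇔(6)⇒(4)⇒(5) are essentially contained in [CSW] and [AR]. The new content is the necessity of the conditions in Theorems A and C, the absence of countability hypotheses in those theorems, Theorem B(a)–(c), and Theorem D. Theorem B strengthens [AR] even for finite graphs.

The towers and product vectors below adapt Glimm's method for $C^*$-algebras [Gl]. For locally finite-dimensional algebras, compare [FS].

## 2. Supports and induction

Let $G$ be an ample groupoid with domain and range maps $\mathbf d,\mathbf r$ and locally compact Hausdorff unit space $X$. Let $\mathcal B$ be its set of compact open bisections. The algebra $A=KG$ is spanned by the functions $1_B$, $B\in\mathcal B$, with $1_B1_C=1_{BC}$. Each $B$ defines a homeomorphism $y\mapsto B\cdot y$ from $\mathbf d(B)$ to $\mathbf r(B)$.

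The letters $U,W$ always denote compact open subsets of $X$, and $O_x$ is the orbit of $x$. Bisections act transitively on each orbit, so an orbit is either discrete or has no isolated points.

For an element $m$ of a module $M$, put
$$\operatorname{supp}m=X\setminus\bigcup\{U:1_Um=0\}.$$
This set is compact because $M$ is unitary. By compactness of $U$, we have $1_Um=0$ if and only if $U\cap\operatorname{supp}m=\emptyset$. Hence $1_Um=m$ if and only if $\operatorname{supp}m\subseteq U$. Also
$$\operatorname{supp}(m+m')\subseteq\operatorname{supp}m\cup\operatorname{supp}m',\qquad \operatorname{supp}(1_Bm)=B\cdot\operatorname{supp}m.\tag{2.1}$$

Put $M^x=\{m:\operatorname{supp}m\subseteq\{x\}\}$. This is the set of vectors fixed by all $1_U$ with $x\in U$. For $m\in M^x$ and $\mathbf d(g)=x$, define $gm=1_Bm$ for any $B\ni g$. Two such bisections agree near $g$, so this is well defined. It makes $M^x$ a $K\Gamma_x$-module.

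For a $K\Gamma_x$-module $V$, the induced module is
$$\operatorname{Ind}_xV=K[\mathbf d^{-1}(x)]\otimes_{K\Gamma_x}V=\bigoplus_{y\in O_x}g_y\otimes V,$$
where $g_y$ is an arrow from $x$ to $y$ and bisections act by left multiplication. The element $1_U$ projects onto the summands with $y\in U$. Thus **every vector of an induced module has finite support**, and $(\operatorname{Ind}_xV)^x=V$.

The following facts go back to [S1].

**Lemma 2.1.**

- (a) *Every $K\Gamma_x$-map $\phi:V\to M^x$ extends uniquely to an $A$-map $\operatorname{Ind}_xV\to M$.*
- (b) *If $V$ is simple, so is $\operatorname{Ind}_xV$. If $S$ is simple and $S^x\ne0$, then $S^x$ is simple and $S\cong\operatorname{Ind}_xS^x$.*
- (c) *The annihilator of $\operatorname{Ind}_xV$ depends only on $x$ and $\operatorname{Ann}V$.*

*Proof.* For (a), the extension is $g\otimes v\mapsto g\phi(v)$.

Every nonzero submodule of $\operatorname{Ind}_xV$ meets $V$ nontrivially: cut a vector down to one point of its support and move that point to $x$. This proves the first part of (b). It also shows that $\operatorname{Ind}_xS^x\to S$ is injective, hence bijective. A proper nonzero submodule of $S^x$ would then induce one of $S$.

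For (c), each $a\in A$ acts on $\bigoplus g_y\otimes V$ by a matrix over $K\Gamma_x$ that does not depend on $V$. ∎

**Lemma 2.2.** *Suppose that $O_x$ is discrete and $V$ is a simple $K\Gamma_x$-module, and put $P=\operatorname{Ann}\operatorname{Ind}_xV$. Every simple module $S$ with annihilator $P$ has the form $\operatorname{Ind}_xV'$, with $V'$ simple and $\operatorname{Ann}V'=\operatorname{Ann}V$. If $\Gamma_x$ is abelian, then $A/P$ has nonzero socle.*

*Proof.* Choose $U$ with $U\cap O_x=\{x\}$. Then $1_U\notin P$, while $1_U-1_W\in P$ whenever $x\in W\subseteq U$. So $0\ne1_US\subseteq S^x$, and Lemma 2.1(b) applies.

Given $c=\sum c_\gamma\gamma\in K\Gamma_x$, choose bisections $B_\gamma\ni\gamma$ with domains in $U$. The element $\sum c_\gamma1_{B_\gamma}$ kills a module $\operatorname{Ind}_xV''$ exactly when $cV''=0$. Hence $\operatorname{Ann}V'=\operatorname{Ann}V$.

The corner $1_U(A/P)1_U$ acts faithfully on $1_U\operatorname{Ind}_xV=V$, with the same image as $K\Gamma_x$. If $\Gamma_x$ is abelian, this image is a field. Then $1_U$ generates a minimal left ideal of the prime ring $A/P$. ∎

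## 3. Proof of Theorem C

A *tower* in an algebra $A$ consists of nonzero idempotents $p_n$ for $n\ge0$, and elements
$$t_{n,i}\in p_{n-1}Ap_n,\qquad t_{n,i}^*\in p_nAp_{n-1}\qquad(n\ge1,\ i=0,1)$$
with $t_{n,i}^*t_{n,j}=\delta_{ij}p_n$. For a binary word $w$ of length $n$, put $t_w=t_{1,w_1}\cdots t_{n,w_n}$ and $t_w^*=t_{n,w_n}^*\cdots t_{1,w_1}^*$. For the empty word, both are $p_0$. Then $t_w^*t_{w'}=\delta_{ww'}p_n$ for words of length $n$. Define
$$e_n=\sum_{|w|=n}t_wt_w^*,\qquad q_n=\sum_{|w|=n}t_wt_{0^n}^*.$$

Order idempotents by $f\le f'$ if $ff'=f'f=f$. Direct multiplication shows that $(e_n)$ and $(q_n)$ are decreasing sequences of idempotents, and that $e_nq_n=q_n$. Since $p_n=t_{0^n}^*e_nt_{0^n}=t_{0^n}^*q_nt_{0^n}$, the elements $p_n,e_n,q_n$ generate the same ideal.

**Construction 3.1.** Let $O$ be a non-discrete orbit, and choose $W_0$ meeting $O$. Given $W_{n-1}$ meeting $O$, choose distinct points $y,y'\in W_{n-1}\cap O$ and a bisection $B$ with $B\cdot y=y'$. Choose a neighbourhood $W_n\subseteq\mathbf d(B)$ of $y$ so small that $W_n$ and $B\cdot W_n$ are disjoint subsets of $W_{n-1}$. Then
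$$p_n=t_{n,0}=t_{n,0}^*=1_{W_n},\qquad t_{n,1}=1_{BW_n},\qquad t_{n,1}^*=1_{(BW_n)^{-1}}$$
is a tower in $KG$. For each $n$, the elements $t_wt_w^*$ with $|w|=n$ are indicator functions of pairwise disjoint compact open subsets of $X$.

**Lemma 3.2.** *For any nonempty downward directed family of nonzero idempotents in an algebra $R$, some simple module has a nonzero vector fixed by the whole family.*

*Proof.* Fix a member $f_0$. It suffices to treat the members $f\le f_0$. The submodules $R(f_0-f)$ of $Rf_0$ form a directed family. None contains $f_0$, because multiplying $f_0=a(f_0-f)$ on the right by $f$ would give $f=0$. So their union lies in a maximal submodule $J$ of $Rf_0$. Take the vector $f_0+J$. ∎

*Proof of Theorem C.* Suppose all orbits are discrete. Let $S$ be simple, $0\ne m\in S$ and $x\in\operatorname{supp}m$. Choose $U$ with $U\cap O_x=\{x\}$. If $W\subseteq U\setminus\{x\}$ and $1_Wm\neq0$, then $m\in A1_Wm$. By (2.1), this forces $W$ to meet $O_x$, which is impossible. Hence $0\ne1_Um\in S^x$, and $S$ is induced.

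Now suppose some orbit is not discrete, and take the tower of Construction 3.1. By Zorn's lemma, there is an ideal $I$ maximal among those containing no $p_n$. Apply Lemma 3.2 to the images of the $q_n$ in $A/I$. We obtain a simple module $S$ with $IS=0$ and a nonzero $m\in S$ fixed by all $q_n$. The annihilator of $S$ contains no $p_n$, so it equals $I$. For every word $w$ of length $n$,
$$t_w^*m=t_w^*q_nm=t_{0^n}^*m\ne0.$$
Thus $t_wt_w^*m\ne0$ for all $2^n$ such words. So $m$ has infinite support, and $S$ is not induced.

Choose $x\in\operatorname{supp}m$. The idempotents $1_U$ with $x\in U$ are nonzero in $A/I$. They include every $e_n$, because $e_nm=m$. Lemma 3.2 gives a simple $A/I$-module $S'$ with $(S')^x\ne0$. This module is induced, and no $e_n$ kills it. By maximality, $\operatorname{Ann}S'=I$. This proves (a) and (b).

For (c), suppose the annihilator map of $A$ is injective. By (b), all orbits are discrete. If simple $K\Gamma_x$-modules $V,V'$ have the same annihilator, Lemma 2.1 gives $\operatorname{Ind}_xV\cong\operatorname{Ind}_xV'$. Applying $(-)^x$ gives $V\cong V'$. The converse follows from (a) and Lemma 2.2. ∎

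## 4. Finite presentation

**Proposition 4.1.** *For a unit $x$ of any ample groupoid, the following are equivalent:*

- (i) *$\operatorname{Ind}_xK$ is finitely presented, where $K$ is the trivial module;*
- (ii) *$\Gamma_x$ is finitely generated and $x$ is dynamically isolated;*
- (iii) *$\operatorname{Ind}_xV$ is finitely presented for every finite-dimensional $K\Gamma_x$-module $V$.*

*Proof.* (i)⇒(ii). Fix $U_0\ni x$, and let $J$ be the kernel of the surjection $A1_{U_0}\to\operatorname{Ind}_xK$, $a\mapsto a(x\otimes1)$. The elements
$$1_B-1_{U_0}\qquad(B\cdot x=x,\ \mathbf d(B)\subseteq U_0)$$
lie in $J$, and they generate it. Indeed, modulo the submodule they generate, $1_{U_0}$ is supported in $\{x\}$ and fixed by $\Gamma_x$, so Lemma 2.1(a) supplies an inverse map. By Schanuel's lemma, finitely many of them, say the $1_{B_i}-1_{U_0}$, generate $J$.

Choose $U\ni x$ inside $U_0$ and inside every $\mathbf d(B_i)\cap\mathbf r(B_i)$. Suppose $Y\subseteq U$ and $B_i^{\pm1}\cdot Y\subseteq Y$ for all $i$, so that $B_i\cdot Y=Y$. The algebra $A$ acts on the space of all functions $X\to K$ that vanish outside a compact set. On indicator functions the action is $1_B\chi_Y=\chi_{B\cdot Y}$. The chosen generators kill $\chi_Y$, so $J$ does. In particular, $1_W\chi_Y=\chi_Y$ whenever $x\in W\subseteq U_0$. Thus $Y\subseteq\{x\}$, and $x$ is dynamically isolated.

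Let $\Gamma'$ be the subgroup generated by the elements of the singletons $B_i\cap\Gamma_x$. The chosen generators, and hence $J$, kill the vector $x\otimes\Gamma'$ of $\operatorname{Ind}_xK[\Gamma_x/\Gamma']$. Therefore $\Gamma'=\Gamma_x$.

(ii)⇒(iii). Let $B_i$ and $U$ witness dynamical isolation. Enlarging the list and shrinking $U$, we may assume that the elements $\gamma_i\in B_i\cap\Gamma_x$ generate $\Gamma_x$ as a monoid. Take a basis $v_1,\dots,v_d$ of $V$, and write $\gamma_iv_j=\sum_kc_{ijk}v_k$. Let $M$ be the quotient of $(A1_U)^d$, with generators $m_j$, by the finitely many relations
$$1_{B_i}m_j=\sum_kc_{ijk}m_k.$$
There is a map $M\to\operatorname{Ind}_xV$ with $m_j\mapsto v_j$. By (2.1), the set $Y=\bigcup_j\operatorname{supp}m_j\subseteq U$ satisfies $B_i\cdot Y\subseteq Y$. Hence every $m_j$ lies in $M^x$. The assignment $v_j\mapsto m_j$ is then $K\Gamma_x$-linear, and Lemma 2.1(a) extends it to an inverse map.

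(iii)⇒(i) is immediate. ∎

*Proof of Theorem D.* Suppose all induced simple modules are finitely presented. By Proposition 4.1, every isotropy group is finitely generated and every unit is dynamically isolated.

Let $\mathcal C\subseteq\mathcal B$ be a countable cover of $G$. Each bisection witnessing the dynamical isolation of $x$ agrees near $x$ with a member of $\mathcal C$. So $x$ is an isolated point of the common fixed set of some finite subset of $\mathcal C$. Therefore $X$ is a countable union of discrete subspaces.

If an orbit were not discrete, its closure $Z$ would be a locally compact Hausdorff space without isolated points. Discrete subspaces of $Z$ are nowhere dense in $Z$, so this contradicts Baire's theorem. Thus all orbits are discrete. By Theorem C, every simple module is induced, and hence finitely presented. The converse is trivial.

Simple modules over a finitely generated virtually abelian group are finite-dimensional, by Clifford's theorem and the Nullstellensatz. So the last assertion follows from Proposition 4.1. ∎

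**Example 4.2.** Let the discrete group $\Gamma=\mathbb Q_p\rtimes p^{\mathbb Z}$ act affinely on the topological space $\mathbb Q_p$, and let $G$ be the transformation groupoid. There is one orbit and $\Gamma_0\cong\mathbb Z$. The map $y\mapsto y/p$ shows that $0$ is dynamically isolated. So all induced simple modules are finitely presented.

The module $M$ of compactly supported locally constant functions is simple, because the action is minimal. Let $J$ be the kernel of $A1_{\mathbb Z_p}\to M$, $a\mapsto a\chi_{\mathbb Z_p}$. Any finite subset of $J$ involves only a countable subgroup $\Gamma'$. It therefore kills the vector $\Gamma'\otimes\chi_{\mathbb Z_p}$ of $K[\Gamma/\Gamma']\otimes M$, on which $\Gamma$ acts diagonally. For a translation $b\in\mathbb Z_p\setminus\Gamma'$, the element $1_{\{b\}\times\mathbb Z_p}-1_{\mathbb Z_p}\in J$ does not kill that vector. So $J$ is not finitely generated, and $M$ is not finitely presented.

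## 5. Graphs and higher-rank graphs

For every graph, $L_K(E)\cong KG_E$, where $G_E$ is the boundary path groupoid; see [Ri] for graphs of arbitrary cardinality. We use the following standard description.

- The units are the infinite paths and the finite paths ending at a singular vertex, that is, a sink or an infinite emitter.
- The element $\mu\mu^*$ is the indicator function of the set $Z(\mu)$ of units beginning with $\mu$. The sets $Z(\mu)\setminus(Z(\mu e_1)\cup\dots\cup Z(\mu e_n))$, for edges $e_i$ and $n\ge0$, form a basis.
- Orbits are tail-equivalence classes. Two finite boundary paths are equivalent when they have the same range.
- Isotropy is infinite cyclic at eventually periodic paths and trivial elsewhere. For a cycle $c$, a generator at $c^\infty$ acts as $c\in L_K(E)$.

**Lemma 5.1.** *All orbits of $G_E$ are discrete if and only if $E$ has no diamond chain. If an infinite path $x$ has non-discrete orbit, then there is a diamond chain with $x=\alpha_1\alpha_2\cdots$.*

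*Proof.* Given a diamond chain, put $x=\alpha_1\alpha_2\cdots$. The paths $\alpha_1\cdots\alpha_{n-1}\beta_n\alpha_{n+1}\cdots$ lie in $O_x\setminus\{x\}$ and converge to $x$.

Conversely, let $x$ be an infinite path with non-discrete orbit. Choose $y\in O_x\setminus\{x\}$ with the same source as $x$. Write $x=\alpha_1x'$ and $y=\beta_1x'$, with $\alpha_1,\beta_1$ long enough to include the first position where $x$ and $y$ differ. These two paths are incomparable. Repeat with $x'$.

Finally, the orbit of a singular vertex $v$ is discrete exactly when only finitely many edges out of $v$ lie on closed paths. If it is not discrete, choose two closed paths at $v$ with different first edges. Repeating this pair gives a diamond chain. ∎

**Lemma 5.2.** *Every Chen module is induced. If $E$ has no diamond chain, every induced simple module is a Chen module.*

*Proof.* The Chen modules [AR, Definition 3.7] fall into three families.

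- Types (1)–(3) give one module for each singular vertex $v$ such that only finitely many edges out of $v$ lie on closed paths. The defining trivial path is fixed by $v$ and killed by all ghost edges, so it has support $\{v\}$.
- In $V_{[p]}$, the vector $p$ has support $\{p\}$.
- In $V^f_{[c^\infty]}$, for an exclusive cycle $c$, the vectors supported at $c^\infty$ form $K[t^{\pm1}]/(f)$, with $c$ acting as $t$.

By Lemma 2.1(b), all these modules are induced.

Suppose there is no diamond chain. Then each vertex emits at most one edge lying on a closed path. So every singular vertex belongs to the first family, and every closed path is a power of an exclusive cycle. The list therefore covers every orbit and every simple module of its isotropy group. Apply Lemma 2.1(b) again. ∎

*Proof of Theorem A.* The isotropy group algebras are commutative, so their annihilator maps are bijective. Theorem C and Lemmas 5.1 and 5.2 give (3′)⇔(4)⇔(5). Theorem C(a) and Lemma 2.2 give (3′)⇒(6). A primitive ring with a minimal left ideal has only one faithful simple module, namely that ideal. Hence (6)⇒(4). ∎

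The five conditions of [AR] do separate for infinite graphs. The acyclic graph $\bullet\rightrightarrows\bullet\rightrightarrows\cdots$ satisfies (3) but not (4) or (5). The graph consisting of infinitely many edges from a vertex $v$ to a sink satisfies (4) and (5). It fails (2), because $v$ is not dynamically isolated.

**Corollary 5.3.** *Let $\Delta$ be a finite graph. Let $G$ be a σ-compact ample groupoid with finitely generated virtually abelian isotropy groups. Suppose $G$ contains $G_\Delta$ as an open subgroupoid with the same unit space. Then (1)–(5) are equivalent for $KG$, where "Chen" is read as "induced simple" and (3) refers to $\Delta$.*

*Proof.* Assume (3). A boundary path either ends at a sink, and is then an isolated point, or has the form $\mu c^\infty$ for a cycle $c$. In the second case, the bisection $\mu cy\mapsto\mu y$ with domain $Z(\mu c)$ shows that it is dynamically isolated. Theorem D gives (1), (2) and discreteness of orbits. Finite-dimensional simple modules are determined by their annihilators, so Theorem C gives (4) and (5).

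If (3) fails, take distinct cycles $g,h$ based at one vertex. The paths $g^nhg^\infty\ne g^\infty$ converge to $g^\infty$, so its orbit is not discrete. By Theorems C and D, the other four conditions fail. ∎

With Lemma 5.2, the case $G=G_\Delta$ recovers [AR, Theorem 1.1]. The corollary also applies to the Kumjian–Pask algebra of any row-finite $k$-graph $\Lambda$ with no sources and finitely many vertices. That algebra is $KG_\Lambda$ [CP], and the isotropy groups are subgroups of $\mathbb Z^k$. Take $\Delta$ to be the graph whose edges are the paths of degree $(1,\dots,1)$. Unique factorization identifies the two infinite path spaces and makes $G_\Delta$ an open subgroupoid of $G_\Lambda$.

## 6. Transferring simple modules

### The transfer functor

**Lemma 6.1.** *Let $A$ be an algebra, $R$ a unital algebra, $\Phi:A\to R$ a linear map, $A_0\subseteq A$ a subspace, and $(e_n)$ a sequence in $A_0$. Assume:*

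- (T1) *$\Phi(A_0)=R$, and $\Phi(ab)=\Phi(a)\Phi(b)$ for $a\in A$ and $b\in A_0$.*
- (T2) *$\Phi(e_n)=1$ for all $n$. For each $a\in A$ and all large $n$, we have $e_nae_n\in A_0$ and $\Phi(e_nae_n)=\Phi(a)$.*

*Then there is a fully faithful $K$-linear functor $T$ from $R$-modules to $A$-modules that preserves simplicity. The module $T(V)$ contains a copy of $V$ on which each $b\in A_0$ acts as $\Phi(b)$.*

*Proof.* Let $A$ act on $\operatorname{Hom}_K(A,V)$ by $(af)(z)=f(za)$. For $v\in V$, put $\hat v(z)=\Phi(z)v$. The map $v\mapsto\hat v$ is injective; call its image $\hat V$. By (T1), $b\hat v=\widehat{\Phi(b)v}$ for $b\in A_0$. Put $T(V)=A\hat V$, which contains $\hat V$. Morphisms act by composition.

For $a,z\in A$ and large $n$, we have $e_nza\hat v=(e_nzae_n)\hat v=\widehat{\Phi(za)v}$. Hence, for $f\in T(V)$ and $z\in A$,
$$e_nzf=\widehat{f(z)}\quad\text{for all large }n.\tag{6.1}$$
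So each nonzero submodule meets $\hat V$ in a nonzero $R$-submodule. Thus $T$ preserves simplicity.

Taking $z$ with $zf=f$ in (6.1) shows that $\hat V$ is exactly the set of vectors fixed by every $e_n$. Any $A$-map $T(V)\to T(V')$ therefore restricts to an $R$-map $\hat V\to\hat V'$, and this restriction determines it. So $T$ is fully faithful. ∎

Let $\mathcal M=\varinjlim M_{2^n}(K)$. Its matrix units $\varepsilon_{w,w'}$ are indexed by pairs of binary words of equal length, with $\varepsilon_{w,w'}=\varepsilon_{w0,w'0}+\varepsilon_{w1,w'1}$.

Call a tower in $A$ *tight* if, for every $a\in A$, there is $n$ such that $t_w^*at_{w'}\in Kp_n$ for all $w,w'$ of length $n$.

**Lemma 6.2.** *A tight tower provides the hypotheses of Lemma 6.1, with $R=\mathcal M$, $A_0=\operatorname{span}\{t_wt_{w'}^*:|w|=|w'|\}$, $e_n$ as in Section 3, and $\Phi(t_wt_{w'}^*)=\varepsilon_{w,w'}$.*

*Proof.* Suppose $t_w^*at_{w'}=c_{w,w'}p_n$ for all words of length $n$. Then $t_{wi}^*at_{w'j}=\delta_{ij}c_{w,w'}p_{n+1}$. So the condition persists for larger $n$, and $\Phi(a)=\sum c_{w,w'}\varepsilon_{w,w'}$ is well defined. The identity $e_nae_n=\sum c_{w,w'}t_wt_{w'}^*$ gives (T2). For $b\in A_0$ and sufficiently long $w'$, we have $bt_{w'}=\sum_{|w|=|w'|}t_w\Phi(b)_{w,w'}$. This gives (T1). ∎

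### Two model algebras

**Lemma 6.3.** *Let $D$ be a locally finite-dimensional division algebra of countable dimension. There are $|K|^{\aleph_0}$ pairwise non-isomorphic simple $\mathcal M$-modules with endomorphism algebra $D^{\mathrm{op}}$. Each contains a vector $\xi_0$ such that the number of words $w$ of length $n$ with $\varepsilon_{w,w}\xi_0\ne0$ is unbounded in $n$.*

*Proof.* Write $D$ as the union of finite-dimensional division subalgebras $K=D_0\subseteq D_1\subseteq\cdots$. Fix any sequence $(c_j)_{j\ge1}$ in $K$. Choose integers $0=n_0<n_1<\cdots$ and elements $\lambda_n\in D$ as follows: the $\lambda_n$ with $n_{j-1}<n<n_j$ form a basis of $D_j$, and $\lambda_{n_j}=c_j$. The integers $n_j$ do not depend on $(c_j)$.

Let $V$ be the direct limit of the spaces $D^{\{0,1\}^n}$ under the injections
$$[w,d]=[w0,d]+[w1,\lambda_{|w|+1}d].$$
Here $[w,d]$ has entry $d$ in position $w$ and zeros elsewhere. Matrix multiplication makes $V$ an $\mathcal M$-module, and right multiplication by $D$ commutes with this action. Put $\xi_0=[\emptyset,1]$. Infinitely many $\lambda_n$ are nonzero, so $\xi_0$ has the stated property.

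*Simplicity.* Let $V_j$ be the span of the $[w,d]$ with $|w|=n_j$ and $d\in D_j$. These spaces increase, and their union is $V$. Let $0\ne\xi\in V_{j-1}$, and let $d$ be a nonzero coordinate of $\xi$ at level $n_{j-1}$. Its coordinates at level $n_j$ include $\lambda_nd$ for all $n_{j-1}<n<n_j$, so they span $D_j$. Hence
$$M_{2^{n_j}}(K)\,\xi=V_j.\tag{6.2}$$
Thus $V$ is simple.

*Endomorphisms.* Let $\theta$ be an endomorphism, and choose $j\ge1$ with $\theta(\xi_0)\in V_j$. By (6.2), $\theta$ preserves $V_k$ for $k\ge j$. Since $\theta$ commutes with the matrix units, there is a $K$-linear map $\theta_k:D_k\to D_k$ with $\theta[w,d]=[w,\theta_k(d)]$ for $|w|=n_k$.

For $k>j$ and $|w|=n_j$, expand the equation $\theta[w,1]=[w,\theta_j(1)]$ to level $n_k$. This gives $\theta_k(\lambda_n)=\lambda_n\theta_j(1)$ for $n_{k-1}<n<n_k$. So $\theta$ is right multiplication by $\theta_j(1)$.

*Counting.* For $c\in K$, put $\pi_n(c)=\sum_{|w|=n-1}(\varepsilon_{w0,w0}+c\,\varepsilon_{w1,w0})$. For any nonzero $\xi\in V$ and all large $j$, we have $\pi_{n_j}(c)\xi=\xi$ exactly when $c=c_j$. So the isomorphism class of $V$ determines $(c_j)$ up to finitely many terms. There are $|K|^{\aleph_0}$ classes of sequences: repeating each term infinitely often, in a fixed pattern, embeds $K^{\mathbb N}$ in the set of classes. ∎

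The Leavitt algebra $L(1,2)$ has generators $x_0,x_1,y_0,y_1$ and relations $y_ix_j=\delta_{ij}$ and $x_0y_0+x_1y_1=1$. It is simple with centre $K$ [AAS]. In the next proof, the passage from $N$ to $V$ is the localization used in [AB].

**Lemma 6.4.** *For every division algebra $D$ of countable dimension, some simple $L(1,2)$-module has endomorphism algebra $D^{\mathrm{op}}$.*

*Proof.* Choose nonzero elements $d_0=1,d_1,d_2,\dots$ such that every tail of the sequence spans $D$. On the right $D$-space $N=\bigoplus_{i\ge0}z_iD$, define $D$-linear operators by
$$\tau_0z_0=0,\qquad\tau_0z_{i+1}=z_i,\qquad\tau_1z_i=z_{i+1}d_{i+1}d_i^{-1}.$$
A power of $\tau_0$ carries any nonzero vector to some $z_0d\ne0$. Also $\tau_0^{\,i-j}\tau_1^{\,i}(z_0d)=z_jd_id$ for $i\ge j$. So $N$ is a simple module over the free algebra $K\langle y_0,y_1\rangle$, with $y_i$ acting as $\tau_i$. An endomorphism of $N$ preserves $\ker\tau_0=z_0D$ and is determined by its value at $z_0$. It is therefore right multiplication by an element of $D$.

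Let $V$ be the direct limit of the spaces $N^{\{0,1\}^n}$ under the injections $[w,\xi]=[w0,\tau_0\xi]+[w1,\tau_1\xi]$. The formulas
$$x_i[w,\xi]=[iw,\xi],\qquad y_i[jw,\xi]=\delta_{ij}[w,\xi]$$
define an action of $L(1,2)$ commuting with right multiplication by $D$. The subspace $N=[\emptyset,N]$ generates $V$, and $y_i$ acts on it as $\tau_i$.

Any nonzero vector of $V$ is carried to a nonzero vector of $N$ by some word in the $y_i$. So $V$ is simple, and $N$ is its unique simple $K\langle y_0,y_1\rangle$-submodule. Every endomorphism of $V$ therefore preserves $N$ and is a right multiplication. ∎

## 7. Proof of Theorem B

We use the following published facts, valid for arbitrary graphs.

- Every primitive ideal is the annihilator of a Chen module [AR, Theorem 3.9].
- Suppose the infinite path $p$ does not end in an exclusive cycle. Then $L/\operatorname{Ann}V_{[p]}$ is canonically $L_K(F)$, where $F$ is the full subgraph on the vertices that connect to $p$ [AR, Lemma 3.2(1) and Section 2].
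- If every cycle of $F$ has an exit, then every nonzero ideal of $L_K(F)$ contains a vertex [AAS, Chapter 2].

If $L/P$ has nonzero socle, it has a unique faithful simple module, which is a Chen module by the first fact. Assume from now on that the socle is zero.

### Reduction

Take a Chen module with annihilator $P$. By Lemma 2.2, its orbit is not discrete. The singular vertices that give Chen modules have discrete orbits. So does $c^\infty$ for an exclusive cycle $c$, since it is the only point of its orbit in $Z(s(c))$. Hence $P=\operatorname{Ann}V_{[p]}$, where $p$ does not end in an exclusive cycle.

Write $A=L/P=L_K(F)$, so that $F^0=E^0\setminus P$. By Lemma 5.1, $F$ contains a diamond chain along $p$, with vertices $u_0,u_1,\dots$. Every vertex of $F$ connects to all sufficiently late $u_n$. Consequently:

> (∗) From each vertex of $F$ there are two incomparable paths to $u_n$, for all large $n$.

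In particular, $F$ has no sinks and every cycle has an exit. So an $A$-module is faithful if no vertex kills it. If a vertex $u$ kills a module, then so does every vertex reachable from $u$, because $r(\mu)=\mu^*u\mu$ for a path $\mu$ starting at $u$.

A *monomial* is an element $\gamma\delta^*$, where $\gamma,\delta$ are paths with the same range. A product of monomials is zero or a monomial.

### A tight tower

**Claim.** *For a monomial $b$ and a path $\rho$, there is an extension $\rho'$ of $\rho$ with $\rho'^*b\rho'\in\{0,r(\rho')\}$. This property persists under further extension.*

Let $b=\gamma\delta^*$, and extend $\rho$ until it is at least as long as $\gamma$ and $\delta$. Then $\rho^*b\rho$ is $0$, $r(\rho)$, $c$ or $c^*$, where $c$ is a nontrivial closed path at $r(\rho)$. In the last two cases, (∗) gives a path $\sigma$ from $r(\rho)$ that is not an initial segment of $c^\infty$. If $\sigma^*c\sigma\ne0$, then $\sigma$ is an initial segment of $c\sigma$, hence of every $c^k\sigma$, and hence of $c^\infty$. So $\sigma^*c\sigma=0$, and applying the involution gives $\sigma^*c^*\sigma=0$. Take $\rho'=\rho\sigma$. Persistence is clear, and the claim is proved.

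We now build a tower in which the $p_n$ are vertices and the $t_{n,i}$ are nontrivial paths. Put $p_0=u_0$. At stage $n$, choose incomparable paths $\mu_0,\mu_1$ from $p_{n-1}$ to some $u_m$ with $m\ge n$. Let $\Omega_n$ be the finite set of initial segments of the paths $t_w$ with $|w|=n-1$. Apply the claim successively to the finitely many nonzero elements
$$b=(t_w\mu_i)^*\gamma\delta^*(t_{w'}\mu_j),\qquad |w|=|w'|=n-1,\quad i,j\in\{0,1\},\quad\gamma,\delta\in\Omega_n.$$
This gives a path $\rho$ from $u_m$ with $\rho^*b\rho\in\{0,r(\rho)\}$ for all of them. Put $t_{n,i}=\mu_i\rho$ and $p_n=r(\rho)$.

To check tightness, it suffices to treat a monomial $\gamma\delta^*$. Take $n>|\gamma|,|\delta|$. If $\gamma,\delta\in\Omega_n$, the required condition holds at level $n$ by construction. Otherwise $t_w^*\gamma\delta^*t_{w'}=0$ for all words of length $n$.

Let $T$ be the functor given by Lemmas 6.1 and 6.2, and let $V\ne0$. No $e_n$ kills $T(V)$, so no $p_n$ does. Every vertex connects to some $p_n$, so $T(V)$ is faithful.

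### Proof of (a)

Apply $T$ to the modules of Lemma 6.3. We obtain $|K|^{\aleph_0}$ pairwise non-isomorphic members of $\Sigma_P$. For each $n$, the cylinders $Z(t_w)$ with $|w|=n$ are disjoint. The number of them meeting the support of $\hat\xi_0$ is unbounded in $n$. So $\hat\xi_0$ has infinite support, and these modules are not Chen modules, by Lemma 5.2.

If $E$ is countable, then $L$ has countable dimension and so has at most $|K|^{\aleph_0}$ subspaces. Every simple module is a quotient of $L$, which gives the upper bound.

### Proof of (b)

The class of algebras in (b) is closed under taking opposites. So the modules just constructed realize all of them.

Conversely, let $S$ be a faithful simple $A$-module, $D=\operatorname{End}_A(S)$ and $0\ne m\in S$. Let $H_n$ be the set of vertices of $F$ reachable from $u_n$. These hereditary sets decrease, and the hypothesis of (b) says that their intersection is empty.

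Call a path an *$n$-entrance* if it ends in $H_n$ and no proper initial segment does. Distinct $n$-entrances are incomparable. The ideal generated by $H_n$ is spanned by the monomials $\gamma\delta^*$ with $r(\gamma)\in H_n$. Since $S$ is faithful and simple, this ideal times $S$ equals $S$. Hence $m\in\sum_j\gamma_jS$ for finitely many distinct $n$-entrances $\gamma_j$.

The span $R_n$ of the $\gamma_j\gamma_k^*$ is a finite-dimensional algebra. Its identity $f_n=\sum_j\gamma_j\gamma_j^*$ fixes $m$. The map $\theta\mapsto\theta(m)$ is injective on $D$, so
$$D_n=\{\theta\in D:\theta(m)\in R_nm\}$$
is a finite-dimensional subalgebra of $D$.

Let $\theta\in D$. Write $\theta(m)=am$, and express $a$ as a combination of monomials $\gamma\delta^*$. For all large $n$, none of the vertices $r(\gamma)$ lies in $H_n$. Then $\gamma_j^*\gamma\delta^*\gamma_k$ vanishes unless $\gamma_j=\gamma\rho$ and $\gamma_k=\delta\rho'$ for $n$-entrances $\rho,\rho'$. In that case it equals $\rho^*\rho'\in\{0,r(\gamma_j)\}$. So $f_naf_n\in R_n$, and
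$$\theta(m)=f_n\theta(m)=f_naf_nm\in R_nm.$$
Thus each element of $D$ lies in $D_n$ for all large $n$. It follows that $D$ is locally finite-dimensional and has countable dimension.

### Proof of (c)

Let $v$ be a vertex reachable from every vertex of $F$. By (∗), there are two incomparable closed paths at $v$. So there are two distinct closed paths $g_0,g_1$ at $v$ that meet $v$ only at their ends. They satisfy $g_i^*g_j=\delta_{ij}v$. For a binary word $w$, let $g_w$ be the corresponding product, with $g_\emptyset=v$. Let $A_0$ be the subalgebra spanned by all $g_wg_{w'}^*$, and put $e_n=\sum_{|w|=n}g_wg_w^*$.

The algebra $A$ acts, by Chen's formulas, on the vector space with basis the infinite paths of $F$. Let $C$ be the span of the paths $g_{i_1}g_{i_2}\cdots$, and let $Q$ be the coordinate projection onto $C$. The algebra $A_0$ preserves $C$, and on $C$ the elements $g_i,g_i^*$ satisfy the relations of $L(1,2)$. Since $L(1,2)$ is simple, the image $R$ of $A_0$ in $\operatorname{End}_K(C)$ is isomorphic to it.

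Put $\Phi(a)=Qa|_C$. Then $\Phi(A_0)=R$, and $\Phi(ab)=\Phi(a)\Phi(b)$ for $b\in A_0$. Each $e_n$ acts as a coordinate projection onto a space containing $C$. So $\Phi(e_n)=1$ and $\Phi(e_nae_n)=\Phi(a)$.

Now let $|w|=|w'|=n\ge|\gamma|,|\delta|$. Then $g_w^*\gamma\delta^*g_{w'}$ is $0$, $\rho$ or $\rho^*$, where $\rho$ is a terminal segment of $g_{w'}$ or $g_w$ that starts at $v$. Such a segment is a product of the $g_i$, possibly empty. Hence $e_nae_n\in A_0$ for every $a\in A$ and all large $n$. In particular, $\Phi(A)=R$.

Lemma 6.1 therefore applies. For $V\ne0$, the vertex $v$ does not kill $T(V)$, so no vertex does, and $T(V)$ is faithful. Lemma 6.4 now realizes every division algebra of countable dimension.

If $E$ is countable, every simple module $S$ has countable dimension. So does $\operatorname{End}_L(S)$, which embeds linearly in $S$. This completes the proof of Theorem B. ∎

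## 8. Exel's conjecture

The proof of (4)⇒(5) in [AR] uses the fact that every primitive ideal is the annihilator of a Chen module. The groupoid analogue is Exel's Effros–Hahn conjecture: every primitive ideal of $KG$ is the annihilator of an induced simple module. Steinberg [S2] proved it when the isotropy groups are finite; see [V2] for recent related work. It is false in general, so that argument could not have been used for Theorem C.

**Corollary 8.1.** *For every countable field $K$, there is a second countable Hausdorff ample groupoid $G$ such that $KG$ is primitive but has no faithful induced simple module.*

*Proof.* Let $E$ have one vertex and two loops, and put $G=G_E\times\mathbb Z$. Then $KG=L(1,2)\otimes_KK[t^{\pm1}]$. Since $K$ is countable, $K(t)$ has countable dimension. By Lemma 6.4, it is the endomorphism algebra of a simple $L(1,2)$-module $S$. This makes $S$ a simple $KG$-module on which $K[t^{\pm1}]$ acts faithfully. As $L(1,2)$ is central simple, every nonzero ideal of $KG$ meets $K[t^{\pm1}]$ nontrivially. So $S$ is faithful.

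Every isotropy group of $G$ is $\mathbb Z$ or $\mathbb Z^2$, so its simple modules $V$ are finite-dimensional. Some nonzero polynomial in the central element $t$ therefore kills $V$, and hence kills $\operatorname{Ind}_xV$. ∎
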